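# Degrees in leaf-based preferential attachment trees: exact distribution and a second transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the leaf-based preferential attachment model of Hartle and Krapivsky, a vertex with $\ell$ leaf neighbors attracts new vertices at rate $\ell+a$. Its leaf degree distribution is known to change character at $a=1$, but its degree distribution has not been computed. We obtain the degree distribution exactly for every $a>0$, as an explicit mixture of geometric distributions, and derive its tail including the amplitude. There are five regimes. For $a<1$ the tail is a powerlaw with the conjectured exponent. At $a=1$ it is a stretched exponential with exponent $1/3$, whereas the leaf degree has exponent $1/2$. A second transition, absent from the leaf degree distribution, occurs at $a_*=3.3234\ldots$. The tail is geometric with a stretched exponential correction for $1<a<a_*$, geometric with an algebraic correction at $a_*$, and purely geometric above $a_*$. We also determine the asymptotic law of the maximal degree for $a\ge1$, and the age of the vertex attaining it in all five regimes.

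## I. Introduction

Many random tree models are built by adding vertices one at a time, each with a single edge. When the attachment rate depends only on the degree of the target, as in random recursive trees (RRTs) and preferential attachment (PA), the degree distribution obeys a closed recurrence and is well understood [1–3]. This is no longer so when the rate depends on the state of the target's neighbors.

Hartle and Krapivsky [4] introduced a basic model of the latter kind, leaf-PA($a$). Its attachment rate is $\ell+a$, where the *leaf degree* $\ell$ counts the neighbors of degree one. Assuming self-averaging, they found the tail of the leaf degree distribution up to an amplitude. It is a powerlaw for $a<1$, a stretched exponential at $a=1$, and an exponential for $a>1$. They studied the ordinary degree distribution by simulation, and conjectured that it has the same powerlaw exponent, at least when that exponent lies in $(2,3]$.

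Later work gave the joint distribution of degree and leaf degree for PA trees and RRTs [5], and the leaf degree distribution in redirection models [5,6]. For the leaf-driven rules in those papers, an analytical determination of the degree distribution was again left open.

Here we solve this problem for leaf-PA($a$), and also for the redirection model of Ref. [5]. Several of our tools are classical:

- the embedding of a growing tree in a branching process [3,7,8];
- Kendall's generating function method for cumulative births [9];
- Poisson approximation for dependent events [10].

Our formula is a spectral representation in the spirit of Karlin and McGregor [11]. Its weight is of the Pollaczek type met in the Coulomb problem [12]. Stretched exponentials produced by an exponentially distributed observation time also occur in stochastic resetting [13].

### A. Notation and conventions

Growth starts from the path on three vertices, whose center has label 1. Later vertices are labeled by arrival order. In the tree of size $N$, let $N_k$ count the vertices of degree $k$, and let $M_\ell$ count those of leaf degree $\ell$. The limits of $N_k/N$ and $M_\ell/N$ are denoted $n_k$ and $m_\ell$.

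We write $\simeq$ when the ratio of two sides tends to one, and $(a)_j=\Gamma(a+j)/\Gamma(a)$. The letter $C$ denotes constants that may change from line to line. The growth rate of the tree is

$$\alpha=\tfrac12+\sqrt{a^2+\tfrac14},\tag{1}$$

which equals the golden ratio $g$ at $a=1$. We also set

$$b=\frac{a+1}{2},\quad c=\frac{a-1}{2},\quad h=\frac{bc}{a},\quad x_c=\frac{b^2}{a},\quad \kappa=\alpha-ac,\tag{2}$$

and $\beta=\alpha/(1-a)$ when $a<1$.

Clearly $\kappa>0$ for $a\le1$. For $a>1$, the relation $\alpha(\alpha-1)=a^2$ shows that $\kappa$ has the sign of $a^2-ac(ac-1)$. Hence $\kappa$ is positive below, and negative above, the unique root $a_*>1$ of

$$a^3-2a^2-5a+2=0,\qquad a_*=3.3234\ldots\tag{3}$$

### B. Overview of main results

The fractions $N_k/N$ and $M_\ell/N$ converge almost surely. Our main result is that, for every $a>0$ and $k\ge1$,

$$n_k=\frac{\alpha}{2\pi\Gamma(a+1)}\int_0^\infty d\omega\,\frac{(2\sin\theta)^a\,e^{\kappa(\theta-\pi/2)/\omega}}{(x_c+\omega^2/a)^{k}}\left|\Gamma\!\left(\frac a2+\frac{i\kappa}{2\omega}\right)\right|^2+R_k,\tag{4}$$

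where $\theta\in(0,\pi)$ is defined by $\cot\theta=(bc-\omega^2)/(a\omega)$.

The term $R_k$ vanishes for $1\le a\le a_*$. Outside this range it is expressed through

$$x(s)=\frac{b^2-s^2}{a},\qquad r(s)=\frac{(s-b)(s-c)}{(s+b)(s+c)},\qquad z(s)=\frac a2+\frac{\kappa}{2s}.\tag{5}$$

For $a<1$,

$$R_k=\frac{\alpha}{\Gamma(a+1)}\int_0^{|c|}ds\,(1-r^{-1})^a\,r^{a-z}\,\frac{\Gamma(z)}{\Gamma(z+1-a)}\,x^{-k}.\tag{6}$$

For $a>a_*$, put $s_j=|\kappa|/(a+2j)$, $x_j=x(s_j)$ and $r_j=r(s_j)$. Then

$$R_k=\sum_{j\ge0}w_jx_j^{-k},\qquad w_j=\frac{2\alpha s_j}{a(a+2j)}\,\frac{(a)_j}{j!}\,r_j^{\,j}(1-r_j)^a.\tag{7}$$

All weights are positive, so the degree distribution is a mixture of geometric distributions. Its tail is

$$n_k\simeq\begin{cases}
\dfrac{\beta\,\Gamma(a+\beta)}{\Gamma(a)(1-a)^{2\beta}}\;k^{-1-\beta} & 0<a<1\\[3mm]
2ge^{g}\sqrt{\pi/3}\;k^{-1/2}\,e^{-\sigma k^{1/3}} & a=1\\[1mm]
C_1\,k^{-5/6}\,e^{-\sigma k^{1/3}}\,x_c^{-k} & 1<a<a_*\\[1mm]
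C_2\,k^{-(a+1)/2}\,x_c^{-k} & a=a_*\\[1mm]
w_0\,x_0^{-k} & a>a_*
\end{cases}\tag{8}$$

Here $x_0=(1+\alpha/a)(1-\alpha/a^2)$, the amplitudes $C_1$ and $C_2$ are given in Eqs. (24) and (25), and

$$\sigma=\begin{cases}3(\pi g/4)^{2/3}& a=1\\ 3\,[\pi\kappa/(a+1)]^{2/3}& 1<a<a_*.\end{cases}\tag{9}$$

The exponent $1+\beta$ equals the leaf degree exponent $\lambda(a)$ of Ref. [4]. Thus the conjecture made there holds on the whole range $0<a<1$, in the sharper form $n_k/m_k\to(1-a)^{-\beta}$. For $a\ge1$ the two distributions have different tails.

Let $Q_k=\sum_{j\ge k}n_j$. For $a\ge1$, the maximal degree satisfies

$$\sup_k\left|\mathbb P(k_{\max}<k)-e^{-NQ_k}\right|\to0.\tag{10}$$

At $a=1$ this yields a Gumbel law,

$$\mathbb P\!\left(\sigma k_{\max}^{1/3}\le\log N+\tfrac12\log\log N+y\right)\to\exp\!\left(-\frac{8e^{g}}{3\sqrt\pi}\,e^{-y}\right).\tag{11}$$

The label $J$ of any vertex of maximal degree, called a *leader*, distinguishes all five regimes. The entries of Table I hold in probability, with

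$$\zeta=\frac{1}{\log x_0}\left(\frac{\alpha}{a+\alpha}-\frac{\alpha}{a^2-\alpha}\right).\tag{12}$$

| Regime | $k_{\max}$ | Label of the leader |
|---|---|---|
| $a<1$ | of order $N^{1/\beta}$ | $J=O(1)$ |
| $a=1$ | $\simeq(\log N/\sigma)^3$ | $J=N^{1/3+o(1)}$ |
| $1<a<a_*$ | $\simeq\log N/\log x_c$ | $\log(N/J)\simeq\frac{2\alpha\sigma}{3\kappa}\left(\frac{\log N}{\log x_c}\right)^{1/3}$ |
| $a=a_*$ | $\simeq\log N/\log x_c$ | $\log(N/J)$ of order $\sqrt{\log N}$ |
| $a>a_*$ | $\simeq\log N/\log x_0$ | $J=N^{1-\zeta+o(1)}$ |

*Table I. Maximal degree and label of the leader.*

In Sec. II we reduce the model to a Markov chain and fix the amplitudes of the leaf degree tail. We derive the exact distribution in Sec. III, its tail in Sec. IV, and the extremes in Sec. V. Section VI is a discussion. Appendix A contains the bounds needed for a contour integration, and Appendix B treats the redirection model.

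## II. Continuous-time description

### A. Limiting fractions

Let each vertex acquire a child at rate $\ell+a$. The total rate is at most $(a+1)N$, so there is no explosion. At the time $\tau_N$ when the size reaches $N$, the tree is leaf-PA($a$).

The parent of any vertex is a nonleaf. Hence the leaf neighbors of a vertex are among its children, and every leaf has leaf degree zero. For a vertex other than the root, let $B(t)$ be its number of children and $L(t)$ its leaf degree at age $t$. Its degree is $1+B(t)$. The pair $(B,L)$ starts at $(0,0)$ and, independently of the history before the vertex was born, makes the transitions

$$(B,L)\to\begin{cases}(B+1,L+1)&\text{at rate } L+a\\ (B,L-1)&\text{at rate } aL.\end{cases}\tag{13}$$

The second transition occurs when a leaf child acquires a child of its own. We call this the *activation* of that leaf.

The numbers $(N_1,I)$ of leaves and nonleaves form a two-type Markov branching process. Indeed, $N_1$ increases at rate $N_1+aI$, and $I$ increases at rate $aN_1$. The mean matrix $\begin{pmatrix}1&a\\a&0\end{pmatrix}$ has top eigenvalue $\alpha$. The process is irreducible, has bounded offspring, and cannot die out. The convergence theorem for such processes [7, Sec. V.7] gives, almost surely,

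$$e^{-\alpha t}(N_1,I)\to W\,(n_1,1-n_1),\qquad n_1=\frac{\alpha}{a+\alpha}=\alpha-a,\tag{14}$$

with $0<W<\infty$. The mean matrix also shows that the expected total attachment rate at time $t$ is at most $Ce^{\alpha t}$.

Now regard the nonleaves as individuals, born at their activation. Their lives are independent copies of the chain (13) started from $(1,1)$, and each downward step produces a new individual. This is a Crump–Mode–Jagers process. Its reproduction intensity is $a\,\mathbb E_{(1,1)}L(t)$, with Laplace transform

$$\frac{a(\xi+a)}{\xi(\xi+a-1)},\qquad \xi>\max(0,1-a).$$

This transform equals one at $\xi=\alpha$.

We use Nerman's theorem [8, Theorem 6.3] in the following form. Suppose the reproduction intensity is nonlattice, and its Laplace transform equals one at $\alpha$ and is finite at some smaller argument. Then, almost surely on survival, the population average of a bounded càdlàg characteristic converges to its expectation at an independent age $T$, exponentially distributed with rate $\alpha$.

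Our initial path is what a newly activated vertex becomes if its first transition is upward. This event has positive probability, so the theorem applies to our initial condition.

Finally, the chain started from $(0,0)$ reaches $(1,1)$ before time $T$ with probability $a/(a+\alpha)=1-n_1$. Since $T$ is memoryless, leaves and nonleaves can be combined in one formula. Almost surely,

$$\frac{N_k}{N}\to n_k=\mathbb P[1+B(T)=k],\qquad \frac{M_\ell}{N}\to m_\ell=\mathbb P[L(T)=\ell].\tag{15}$$

The same holds for the joint fractions $n_{k,\ell}$.

### B. Joint generating function

In (13), $L$ is a population whose members split at rate 1 and die at rate $a$, with immigration at rate $a$. For the family of one member, let $\varphi(t)$ be the generating function in which $x\in[0,1]$ marks later births and $y\in[0,1]$ marks living members. Then

$$\dot\varphi=x\varphi^2-(1+a)\varphi+a,\qquad\varphi(0)=y.$$

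Immigrants arrive as a Poisson process, so

$$\mathbb E\,x^{B(t)}y^{L(t)}=\exp\left[a\int_0^t(x\varphi-1)\,dt'\right]=w(t)^{-a},\tag{16}$$

where $\dot w/w=1-x\varphi$. The Riccati equation turns into

$$\ddot w+2c\,\dot w+a(x-1)w=0,\qquad w(0)=1,\quad\dot w(0)=1-xy.$$

Solving it, with $s=\sqrt{b^2-ax}$, we obtain the joint distribution:

$$\sum_{k,\ell}n_{k,\ell}\,x^{k-1}y^\ell=\alpha\int_0^\infty dt\,e^{-\kappa t}\left[\cosh st+\frac{b-xy}{s}\sinh st\right]^{-a}.\tag{17}$$

### C. Amplitudes of the leaf degree tail

At $x=1$ we have $w=1+(1-y)Y(t)$, where $Y=(e^{(1-a)t}-1)/(1-a)$, or $Y=t$ if $a=1$. Thus $L(t)$ is negative binomial, and

$$m_\ell=\frac{(a)_\ell}{\ell!}\int_0^\infty dt\,\alpha e^{-\alpha t}\,\frac{Y^\ell}{(1+Y)^{\ell+a}}.$$

For $a<1$ we substitute $Y=\ell/v$, and for $a>1$ we substitute $e^{-(a-1)t}=v/\ell$. In both cases dominated convergence leaves a gamma integral. For $a=1$ we apply Laplace's method at $t=\sqrt{\ell/g}$, using $\ell\log(1+1/t)=\ell/t-g/2+o(1)$ near the maximum. With $\mu=\alpha/(a-1)$,

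$$m_\ell\simeq\begin{cases}
\dfrac{\beta\,\Gamma(a+\beta)}{\Gamma(a)(1-a)^{\beta}}\,\ell^{-1-\beta}& a<1\\[3mm]
\sqrt\pi\,g^{3/4}e^{g/2}\,\ell^{-1/4}e^{-2\sqrt{g\ell}}& a=1\\[1mm]
\dfrac{\Gamma(\mu+1)}{\Gamma(a)}\,(1-a^{-1})^{a-\mu}\,\ell^{a-1-\mu}a^{-\ell}& a>1.
\end{cases}\tag{18}$$

This confirms the exponents of Ref. [4] and supplies the amplitudes. The critical amplitude, estimated there as roughly $5.3$, is $5.710\ldots$. Nothing singular happens at $a_*$.

## III. Exact degree distribution

In this section and the next we do not use the relation (1) between $\alpha$ and $a$. The results therefore hold when $T$ has any positive rate, provided the cases with $a>1$ are distinguished by the sign of $\kappa$. We exploit this freedom in Sec. V.

### A. Analytic continuation

Let $G(x)=\sum_kn_kx^{k-1}$. Setting $y=1$ and $u=e^{-2st}$ in (17) gives

$$G=\frac{\alpha}{2s}H(s),\qquad H(s)=\int_0^1du\,u^{z-1}D(u)^{-a},\tag{19}$$

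where

$$D(u)=\frac{1+u}{2}+q\,\frac{1-u}{2}=\frac{1-ru}{1-r},\qquad q=\frac1a\left(s+\frac{bc}{s}\right).$$

The quantities $z$ and $r=(q-1)/(q+1)$ are those of Eq. (5). Powers are principal values.

The map $x\mapsto s$ sends the plane cut along $[x_c,\infty)$ onto the half-plane $\operatorname{Re}s>0$. There are three cases.

(i) *$a\ge1$ and $\kappa\ge0$.* In the half-plane we have $\operatorname{Re}q\ge0$, so $\operatorname{Re}D\ge\frac12$. Also $\operatorname{Re}z\ge a/2$. Thus $H$ is analytic there, and $|H|\le2^{a+1}/a$.

(ii) *$a<1$.* Again $\operatorname{Re}z\ge a/2$. The function $D$ meets $(-\infty,0]$ only if $q\le-1$. Since $bc<0$, $q$ is real only for real $s$, and $q\le-1$ means $0<s\le|c|$. So $H$ is analytic off this segment, which corresponds to $1\le x<x_c$.

(iii) *$\kappa<0$.* Now $a>1$, so $\operatorname{Re}q>0$ and $|r|<1$. The expansion

$$H=(1-r)^a\sum_{j\ge0}\frac{(a)_j}{j!}\,\frac{r^j}{z+j}\tag{20}$$

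continues $H$ to the half-plane, with simple poles at the points $s_j$.

In every case, the integral (19) shows that $H$ is continuous up to the imaginary axis away from $s=0$. On that axis $|H|\le2^{a+1}/a$.

Appendix A shows that $H$ is bounded throughout its domain in case (ii). It also shows that in case (iii), $H$ is bounded for large $|s|$ and uniformly bounded on a sequence of semicircles shrinking to $0$. Consequently $G(x)x^{-k}=O(|x|^{-3/2})$ at infinity, and $G=O(|x-x_c|^{-1/2})$ on circles shrinking to $x_c$.

Neither type of circle contributes when we expand the contour in Cauchy's formula for $n_k$. Therefore

$$n_k=\int_{\rm cuts}\frac{dx}{2\pi i}\,\frac{G(x+i0)-G(x-i0)}{x^k}-\sum_{\rm poles}\operatorname{Res}\frac{G(x)}{x^k}.\tag{21}$$

### B. The cut $x>x_c$

Write $x=x_c+\omega^2/a$. The upper side of the cut is $s=-i\omega$, and the jump of $G$ is $\frac{\alpha}{2s}[H(s)+H(-s)]$.

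Under $s\to-s$ we have $q\to-q$ and $z\to a-z$. The substitution $u\to1/u$ therefore turns $H(-s)$ into the integral (19) taken over $(1,\infty)$.

At $s=-i\omega$ we have $q=i\cot\theta$. Putting $\chi=\pi/2-\theta$, we get $D=(e^{i\chi}+e^{-i\chi}u)/(2\sin\theta)$. Since $|\chi|<\pi/2$ and $\operatorname{Re}z=a/2$, Euler's beta integral applies:

$$H(s)+H(-s)=\int_0^\infty du\,u^{z-1}D^{-a}=(2\sin\theta)^a\,e^{i\chi(2z-a)}\,\frac{\Gamma(z)\Gamma(a-z)}{\Gamma(a)}.$$

Here $2z-a=i\kappa/\omega$ and $a-z=\bar z$. Inserting this in (21), with $dx=2\omega\,d\omega/a$, gives the integral in (4).

### C. The remaining singularities

In case (i) there are no other singularities, so $R_k=0$.

In case (ii), take $0<s<|c|$. Then $r>1$, and $D=(u-r^{-1})/(1-r^{-1})$ is negative for $u<r^{-1}$. On the side $x+i0$, both $s$ and $q$ have negative imaginary parts, so $\arg D=-\pi$ on that interval. Hence

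$$\operatorname{Im}H=\sin(\pi a)\,(1-r^{-1})^a\int_0^{1/r}du\,u^{z-1}(r^{-1}-u)^{-a}.$$

This is another beta integral. By the reflection formula, the segment contributes $\int_1^{x_c}dx\,\rho(x)x^{-k}$ to (21), where

$$\rho=\frac{\operatorname{Im}G(x+i0)}{\pi}=\frac{\alpha}{2s}\,\frac{(1-r^{-1})^a\,r^{a-z}\,\Gamma(z)}{\Gamma(a)\Gamma(z+1-a)}.\tag{22}$$

Changing variables from $x$ to $s$ gives (6).

In case (iii), we have $2s(z+j)=(a+2j)(s-s_j)$, and $s-s_j\simeq a(x_j-x)/(2s_j)$ near the pole. Equation (20) then gives $G\simeq w_j/(x_j-x)$, which yields (7). Since $0<s_j\le s_0=c-\alpha/a<c$, we have $0<r_j<1$ and $1<x_0<x_1<\cdots<x_c$. This completes the derivation of (4).

## IV. Tail of the degree distribution

The last factor to depend on $k$ in (4) is $(x_c+\omega^2/a)^{-k}=x_c^{-k}(1+\omega^2/b^2)^{-k}$. The range $\omega>\delta$ therefore contributes an exponentially small fraction of the integral, for any fixed $\delta>0$. Only the behavior of the weight as $\omega\to0$ matters.

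We need the following estimate, valid for $A>0$, real $p$, and $0<\delta\le b$:

$$\int_0^\delta d\omega\,\frac{\omega^pe^{-A/\omega}}{(1+\omega^2/b^2)^k}\simeq b\sqrt{\frac{\pi}{3k}}\;\omega_k^{\,p}\,\exp\!\left[-3\left(\frac{A}{2b}\right)^{2/3}k^{1/3}\right],\tag{23}$$

where $\omega_k=(Ab^2/2k)^{1/3}$.

To prove it, put $\omega=\omega_kv$ and $K=k\omega_k^2/b^2$, which is proportional to $k^{1/3}$. For $\frac12\le v\le3$ the exponent is $-K(2/v+v^2)+O(k^{-1/3})$. Laplace's method at $v=1$ gives the right-hand side. Outside this interval the exponent is at most $-K(2/v+v^2/2)\le-4K$, and that part is negligible.

### A. $a=1$

Here $\theta=\pi/2+\arctan\omega$ and $|\Gamma(\frac12+i\eta)|^2=\pi/\cosh\pi\eta$. Equation (4) becomes elementary:

$$n_k=g\int_0^\infty d\omega\,\frac{\exp(g\,\omega^{-1}\arctan\omega)}{\cosh(\pi g/2\omega)}\,(1+\omega^2)^{-k-1/2}.$$

As $\omega\to0$, the weight behaves as $2ge^ge^{-\pi g/2\omega}$. Equation (23) with $A=\pi g/2$ and $p=0$ gives the second line of (8).

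### B. $1<a<a_*$

For $a>1$ we have $\theta=\arctan(\omega/b)+\arctan(\omega/c)=\omega/h+O(\omega^3)$. Stirling's formula gives $|\Gamma(a/2+i\eta)|^2\simeq2\pi\eta^{a-1}e^{-\pi\eta}$ as $\eta\to\infty$. The weight in (4) therefore behaves as

$$\frac{2\alpha\kappa^{a-1}e^{\kappa/h}}{\Gamma(a+1)h^a}\;\omega\,e^{-\pi\kappa/\omega}.$$

Equation (23) with $A=\pi\kappa$ and $p=1$ gives the third line of (8), with

$$C_1=\frac{2\alpha b\,\kappa^{a-1}e^{\kappa/h}}{\Gamma(a+1)h^a}\sqrt{\frac\pi3}\left(\frac{\pi\kappa b^2}{2}\right)^{1/3}.\tag{24}$$

The coefficient $\sigma$ is discontinuous at $a=1$. The reason is that $\theta$ tends to $0$ as $\omega\to0$ when $a>1$, but to $\pi/2$ when $a=1$.

### C. $a\ge a_*$

At $a=a_*$ we have $\kappa=0$, and the weight behaves as $\alpha\Gamma(a/2)^2(2\omega/h)^a/[2\pi\Gamma(a+1)]$. A Gaussian integral and the duplication formula give the fourth line of (8), with

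$$C_2=\frac{\alpha\,\Gamma(a/2)\,b^{a+1}}{2\sqrt\pi\,a\,h^a}.\tag{25}$$

For $a>a_*$ the pole $x_0$ dominates, and all other terms sum to $O(x_1^{-k})$. Because $x_0=x_c-\kappa^2/a^3$, the exponential decay rate has a jump in its second derivative at $a_*$. As $a\to\infty$, we find $x_0\to2$ and $w_0\to1$, matching the RRT distribution $2^{-k}$.

### D. $a<1$

The integral in (4) is $O(x_c^{-k})$ with $x_c>1$. The tail is therefore set by (22) near $x=1$. There $s\to(1-a)/2$, $z=a+\beta+O(x-1)$, and $r^{-1}\simeq(x-1)/(1-a)^2$. Thus

$$\rho\simeq\frac{\beta\,\Gamma(a+\beta)}{\Gamma(a)\Gamma(\beta+1)}\,\frac{(x-1)^\beta}{(1-a)^{2\beta}}.$$

Watson's lemma gives the first line of (8). Comparison with (18) gives $n_k/m_k\to(1-a)^{-\beta}$.

## V. Extremes of degree

Extreme degrees have been studied for RRTs [14] and for degree-based attachment [15,16]. For leaf-PA($a$), they can be deduced from the dependence of (4) on the rate of $T$.

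Let $Q_k(\xi)$ be the value of $Q_k$ when $T$ has rate $\xi$, and define $\sigma(\xi)$ likewise. By Sec. IV,

$$-\log Q_k(\xi)\simeq\begin{cases}3(\pi\xi/4)^{2/3}k^{1/3}&a=1\\ f(\xi)\,k&a>1,\end{cases}\tag{26}$$

where $f(\xi)=\log[(1+\xi/a)(1-\xi/a^2)]$ for $\xi\le ac$, and $f(\xi)=\log x_c$ for $\xi\ge ac$. The function $f$ is concave, strictly so on $[0,ac]$, and $f(0)=0$.

Let $p_k(t)$ be the probability that a nonleaf has degree at least $k$ at time $t$ after its activation, with $p_k(t)=0$ for $t<0$. This function is nondecreasing. For $k\ge2$,

$$Q_k(\xi)=\frac{a}{a+\xi}\int_0^\infty dt\,\xi e^{-\xi t}p_k(t),\qquad\text{so}\qquad p_k(t)\le\Big(1+\frac\xi a\Big)e^{\xi t}Q_k(\xi).\tag{27}$$

The corresponding probability for the root is at most $Cp_k(t+1)$, since the chain can move from $(1,1)$ to $(2,2)$ in unit time.

Suppose $a\ge1$ and $NQ_k$ stays bounded as $N\to\infty$. Taking $\xi=\alpha/2$ in (27), we get, for any fixed $t'$,

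$$p_k(\alpha^{-1}\log N+t')\le C\,\frac{Q_k(\alpha/2)}{Q_k(\alpha)^{1/2}}\to0.\tag{28}$$

The limit follows from (26), because $2^{-2/3}>\frac12$ and $f(\alpha/2)>\frac12f(\alpha)$. In particular, any fixed vertex has degree below $k$ with probability tending to one.

### A. Maximal degree

Let $a\ge1$, and first suppose that $NQ_k\to\Lambda\in(0,\infty)$. Order the nonleaves by their activation times $t_n$, and reveal their independent lives in this order. Then $t_n$ is determined by the first $n-1$ lives.

Put $N'=(1-n_1)N$ and $t_*=t_m+\alpha^{-1}\log(N'/m)$. Given $\epsilon>0$, Eq. (14) lets us fix $m$ so that, with probability at least $1-\epsilon$,

$$|t_n-t_m-\alpha^{-1}\log(n/m)|\le\epsilon\ \text{ for all } n\ge m,\qquad|\tau_N-t_*|\le\epsilon\ \text{ for all large } N.$$

Call this the good event. By (28), the first $m$ nonleaves can be ignored. Degrees never decrease, so it suffices to examine the tree at the two times $t_*\pm\epsilon$.

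Fix one of these times. For $n>m$, let $A_n$ be the event that the $n$th nonleaf has degree at least $k$ at that time. Given the earlier lives, $A_n$ has probability $\pi_n=p_k(t_*\pm\epsilon-t_n)$. On the good event $\max_n\pi_n\to0$, and $\sum_n\pi_n$ lies between the two sums

$$\sum_{n>m}p_k\!\left(\alpha^{-1}\log\frac{N'}{n}\pm2\epsilon\right)=e^{\pm2\alpha\epsilon}\Lambda+o(1).$$

To evaluate these sums we compared them with integrals and used (27). The error vanishes by (28) and dominated convergence.

Let $S=-\sum_{n>m}\log(1-\pi_n)$. The products $\prod_{m<i\le n}(1-\mathbf 1_{A_i})/(1-\pi_i)$ form a martingale of mean one. For any $v>0$,

$$e^{-v}-\mathbb P(S>v)\le\mathbb P(\text{no }A_n\text{ occurs})\le e^{-v}+\mathbb P(S<v).$$

The upper bound follows from Fatou's lemma. For the lower bound, stop the martingale just before the partial sum of $S$ exceeds $v$. This is a stopping time because the $\pi_n$ are predictable, and the stopped martingale is at most $e^v$.

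Letting $N\to\infty$ and then $\epsilon\to0$ gives $\mathbb P(k_{\max}<k)\to e^{-\Lambda}$. By (8), the ratio $Q_{k+1}/Q_k$ has a positive limit. The cases $NQ_k\to0$ and $NQ_k\to\infty$ therefore follow by monotonicity in $k$. Passing to subsequences proves (10).

The values of $k_{\max}$ in Table I for $a\ge1$ now follow from (26). At $a=1$, we have $Q_k\simeq3k^{2/3}n_k/\sigma$, and substitution in (10) gives (11).

### B. Label of the leader

By (14), outside an event of arbitrarily small probability we have $|\tau_j-\alpha^{-1}\log j|\le C_0$ for all $j\ge3$, for a suitable constant $C_0$. At time $t_+=\alpha^{-1}\log N+C_0\ge\tau_N$, vertex $j$ then has age $\alpha^{-1}\log(N/j)+O(1)$.

Vertices are born at expected rate at most $Ce^{\alpha t}$. Apart from the first three, the expected number having degree at least $k$ and age in a set $U$ at time $t_+$ is thus at most

$$C\int_Udt\,e^{\alpha(t_+-t)}\,\mathbb P[1+B(t)\ge k]\le CNQ_k\;\mathbb P[T\in U\mid1+B(T)\ge k].\tag{29}$$

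Let $a\ge1$. By (10), we can choose $k$ so that $NQ_k$ stays between two positive constants while $k_{\max}\ge k$ with probability close to one. By (28) and (29), the age of every leader then lies in the typical range of the conditioned variable $T$. Its Laplace transform is

$$\mathbb E\big[e^{-(\xi-\alpha)T}\,\big|\,1+B(T)\ge k\big]=\frac{\alpha\,Q_k(\xi)}{\xi\,Q_k(\alpha)}.\tag{30}$$

*The range $1\le a<a_*$.* For $\xi$ near $\alpha$, the logarithm of (30) is $-[\sigma(\xi)-\sigma(\alpha)]k^{1/3}+O(1)$. Chernoff bounds on both sides give $T/k^{1/3}\to\sigma'(\alpha)=2\sigma/(3\kappa)$ in probability. At $a=1$ we have $\kappa=\alpha$ and $\sigma k^{1/3}\simeq\log N$, so $\log(N/J)\simeq\frac23\log N$. For $1<a<a_*$ we insert $k\simeq\log N/\log x_c$ and obtain the third row of Table I.

*The range $a>a_*$.* The same argument gives $T/k\to f'(\alpha)$. Hence $\log(N/J)\simeq\zeta\log N$ with $\zeta=\alpha f'(\alpha)/f(\alpha)$, which is Eq. (12). Strict concavity of $f$ and $f'(ac)=0$ give $0<\zeta<1$.

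*The point $a=a_*$.* Take $\xi=\alpha+y/\sqrt k$ with $y\ge0$, so that $\kappa$ is replaced by $y/\sqrt k$. Sum (4) over degrees and rescale $\omega$ by $k^{-1/2}$. The bounds $\theta\le\omega/h$ and $|\Gamma(a/2+i\eta)|\le\Gamma(a/2)$ justify dominated convergence. Thus (30) tends to $\Psi(y)/\Psi(0)$, where

$$\Psi(y)=\int_0^\infty d\omega\,\omega^a\,e^{-\omega^2/b^2-\pi y/2\omega}\left|\Gamma\!\left(\frac a2+\frac{iy}{2\omega}\right)\right|^2.$$

This function is continuous at $0$ and vanishes at infinity. Hence $T/\sqrt k$ converges to a distribution on $(0,\infty)$, which gives the fourth row.

*The range $a<1$.* Here Sec. IV D gives $Q_k(2\alpha)\le Ck^{-2\beta}$, so (27) yields $p_k(t)\le Ce^{2\alpha t}k^{-2\beta}$. The expected number of vertices born after time $t_0$ with degree at least $k$ at time $t_+$ is then at most $CN^2k^{-2\beta}e^{-\alpha t_0}$. The first three vertices obey the same bound with $t_0=0$. This shows that $k_{\max}=O(N^{1/\beta})$ in probability.

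Conversely, Sec. II C shows that $L(t)/Y(t)$ converges to a gamma distribution. Vertex 2 therefore has degree at least $\epsilon N^{1/\beta}$ with probability close to one when $\epsilon$ is small. Taking $k=\epsilon N^{1/\beta}$ and $t_0$ large in the previous bound shows that $J=O(1)$ in probability.

## VI. Discussion

We have determined the degree distribution of leaf-PA($a$) for all $a>0$. Leaf degree and degree share a tail exponent throughout the powerlaw regime, but differ everywhere else. At $a=1$, the maximal degree grows as $(\log N)^3$, compared with the estimate $(\log N)^2$ for the maximal leaf degree [4].

The transition at $a_*$ reflects a competition between two exponentials. For $a>1$, continuation of (16) to $x=x_c$ gives $\mathbb E\,x_c^{B(t)}=e^{act}(1+ht)^{-a}$, while the fraction of vertices older than $t$ is $e^{-\alpha t}$. When $ac<\alpha$, large degrees belong to young vertices that had a short burst of attachments. When $ac>\alpha$, they belong to old vertices.

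The exponent $\zeta$ serves as an order parameter. It vanishes as $a\downarrow a_*$, and as $a\to\infty$ it approaches the RRT value $1/(2\log2)$ [16]. The age of the leader is thus not monotone in $a$.

Our asymptotics are for fixed $a$. Equation (4) should also give the crossover functions near $a=1$ and $a=a_*$, which we have not derived. We have also not addressed the Gaussian fluctuations of $M_\ell$ conjectured in Ref. [4].

## Appendix A: Bounds on $H$

### 1. The case $a<1$

If $|q-1|\le1$, then $|D|\ge\frac12$. Otherwise $|D|=\frac12|q-1|\,|u-r^{-1}|\ge\frac12|u-r^{-1}|$.

For $a<1$, the integral $\int_0^1du\,u^{p-1}|u-u_0|^{-a}$ is bounded uniformly in complex $u_0$ if $p>a$. For any $p>0$, it is bounded uniformly when $u_0$ stays away from zero.

In the closed half-plane, $r^{-1}$ approaches zero only as $s\to|c|$. There $\operatorname{Re}z\to a+\beta>a$, and everywhere $\operatorname{Re}z\ge a/2$. Hence $H$ is bounded. The same estimates with a slightly larger exponent give uniform integrability. This justifies taking boundary values under the integral sign in Sec. III C.

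### 2. The case $\kappa<0$

For large $|s|$ we have $\operatorname{Re}z\ge a/4$, so (19) bounds $H$.

For small $|s|$, we have $|q|\ge1$ and $\operatorname{Re}q/|q|\ge\operatorname{Re}s/|s|$. Therefore

$$\frac{|1-r|}{1-|r|}=\frac{|q+1|+|q-1|}{2\operatorname{Re}q}\le\frac{2|s|}{\operatorname{Re}s}.$$

With $d=\min_{j\ge0}|z+j|$, Eq. (20) yields

$$|H|\le d^{-1}\,(2|s|/\operatorname{Re}s)^a.\tag{A1}$$

On the semicircle $|s|=\epsilon=|\kappa|/(a+2n+1)$, with $n$ an integer, we have $|z-a/2|=a/2+n+\frac12$. Hence $d\ge\frac12$, and (A1) bounds $H$ there except near the endpoints $\pm i\epsilon$.

Consider the half-disk $|s-i\epsilon|\le\epsilon/2$, $\operatorname{Re}s\ge0$, with corners $s_\pm=i\epsilon(1\pm\frac12)$. In it $d\ge|\operatorname{Im}z|\ge1$ for small $\epsilon$. On its arc, $|(s-s_+)(s-s_-)|=\epsilon\operatorname{Re}s$.

It follows that the function

$$H(s)\,\big[(s-s_+)(s-s_-)/\epsilon^2\big]^{\lceil a\rceil}$$

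is bounded on the arc, by (A1). It is also bounded on the diameter, where $|H|\le2^{a+1}/a$. Both bounds are independent of $\epsilon$.

By the maximum principle, $H$ is uniformly bounded in the smaller half-disk $|s-i\epsilon|\le\epsilon/4$. Complex conjugation handles the endpoint $-i\epsilon$.

## Appendix B: A redirection model

In the model of Ref. [5, Appendix D], a leaf is chosen uniformly. The new vertex attaches to it or to its neighbor, each with probability $\frac12$.

In continuous time, a nonleaf follows (13) from $(1,1)$ with both rates equal to $L$. The reproduction intensity is identically one, so the growth rate is 1. Both $N_1$ and $I$ increase at rate $N_1$, so half of the vertices are leaves. As in Sec. II A, for $k\ge2$,

$$n_k=\tfrac12\,\mathbb P_{(1,1)}[1+B(T)=k],$$

where $T$ has rate 1.

Add immigration at a small rate $\nu$, and start from $(0,0)$. The probability of degree $k\ge2$ at time $T$ is then $2\nu n_k+o(\nu)$.

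The generating function of this chain is $w^{-\nu}$, where $w$ is that of Sec. II B at $a=1$. Case (i) of Sec. III applies with $D^{-\nu}$ in place of $D^{-a}$, and with $z=\nu/2+1/(2s)$. It gives the same probability as

$$\frac{1}{2\pi\Gamma(\nu)}\int_0^\infty d\omega\,\frac{(2\sin\theta)^\nu\,e^{\omega^{-1}\arctan\omega}}{(1+\omega^2)^k}\left|\Gamma\!\left(\frac\nu2+\frac{i}{2\omega}\right)\right|^2.$$

For $\nu\le2$ the last factor is at most $4\omega^2$. We may therefore divide by $\nu$ and let $\nu\to0$ under the integral. Using $|\Gamma(i\eta)|^2=\pi/(\eta\sinh\pi\eta)$, we obtain

$$n_k=\frac12\int_0^\infty d\omega\,\frac{\omega\,e^{\omega^{-1}\arctan\omega}}{\sinh(\pi/2\omega)}\,(1+\omega^2)^{-k},\qquad k\ge2.$$

Equation (23) with $A=\pi/2$ and $p=1$ then gives

$$n_k\simeq e\sqrt{\pi/3}\,(\pi/4)^{1/3}\,k^{-5/6}\exp\!\big[-3(\pi/4)^{2/3}k^{1/3}\big].$$
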